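\documentclass[12pt,reqno]{amsart}

\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{de}[thm]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title[Riesz basis, crossing segments and additive measure]
{Riesz basis, crossing segments and additive measure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that arc length on any finite union of line segments in $\R^d$ admits a Riesz basis of exponentials, however the segments cross. This extends the theorem of Kozma and Nitzan \cite{KN15} from the line to every dimension. It also settles the existence of a Riesz basis for the Plus space, left open by Lai, Liu and Prince \cite{LLP21}, and for this space we give an explicit basis. More generally, an additive measure has a Riesz basis of exponentials whenever both components have one, one component is Lebesgue measure on a bounded set, and the other has no atoms. The converse fails.
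\end{abstract}

\maketitle

\section{Introduction}
\subsection{Riesz basis and crossing segments}
Write $e(t)=e^{2\pi it}$ and $e_\lambda(x)=e(\lambda\cdot x)$. Let $\mu$ be a finite Borel measure on $\R^d$. A countable set $\Lambda\subset\R^d$ is a \textit{Riesz spectrum} of $\mu$ if $E(\Lambda):=\{e_\lambda:\lambda\in\Lambda\}$ is complete in $L^2(\mu)$ and there are $0<a\le b<\infty$ such that
\[
a\|\alpha\|_{\ell^2}\le\Big\|\sum_{\lambda\in\Lambda}\alpha_\lambda e_\lambda\Big\|_{L^2(\mu)}\le b\|\alpha\|_{\ell^2},\qquad \alpha\in\ell^2(\Lambda).
\]
In this case $E(\Lambda)$ is a \textit{Riesz basis} and $\mu$ is \textit{Riesz-spectral}. This property is invariant under affine changes of variables, and under multiplication of $\mu$ by a function bounded between two positive constants. A Riesz spectrum of a set $\Omega$ means one of $\mathcal L_\Omega$, the Lebesgue measure on $\Omega$.

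Existence is a delicate matter. Zonotopes have Riesz spectra \cite{DL22}, whereas Ortega-Cerd\`a \cite{OC26} recently showed that triangles and balls of dimension at least two do not. On the line, the basic positive result is the following.

\begin{thmA}[\cite{KN15}]
Every finite union $S\subset\R$ of bounded intervals has a Riesz spectrum. If $S\subset[0,P]$, the spectrum can be chosen inside $P^{-1}\Z$.
\end{thmA}

Now let the intervals point in different directions in $\R^d$. If some linear functional is injective on their union, Theorem A applies after a projection. No such functional exists once two segments cross. Fourier frames survive a crossing: Lev \cite{Lev18} constructed them for measures on two orthogonal subspaces, and Iosevich, Lai, Liu and Wyman \cite{ILLW22} for finite unions of flat pieces. These constructions rely on redundancy and do not give bases. Orthogonal bases, on the other hand, are destroyed by a crossing.

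\begin{thmB}[\cite{Lu25,KL25}]
Arc length on two perpendicular unit segments with a common midpoint has no orthogonal basis of exponentials. More generally, a finite union of segments in the plane has no tight frame of exponentials if it contains three segments issuing from one point in distinct directions.
\end{thmB}

The first statement is due to Lu and the second to Kolountzakis and Lai. Riesz bases lie between frames and orthogonal bases, so these results lead to the question:
\\
\textbf{(Q1): Which finite unions of segments are Riesz-spectral?}

The answer is that all of them are.

\begin{thm}\label{thm1.1}
Let $X\subset\R^d$ be a finite union of nondegenerate line segments. Then arc length on $X$ is Riesz-spectral.
\end{thm}

Any number of segments may pass through one point, and no arithmetic condition is imposed on lengths, positions or angles. The proof also allows pieces of different dimensions. If a bounded measurable set $D$ lies in finitely many translates of a subspace $V$, let $\sigma_D$ be the $(\dim V)$-dimensional Lebesgue measure on $D$.

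\begin{thm}\label{thm1.2}
Let $V_0,\dots,V_m$ be subspaces of $\R^d$, none contained in another, with $\dim V_0=1$. Let $D_0$ be a nonempty finite union of nondegenerate segments parallel to $V_0$. For $1\le j\le m$, let $D_j$ be a bounded measurable subset of finitely many translates of $V_j$ such that $\sigma_{D_j}$ is nonzero and Riesz-spectral. Then $\sigma_{D_0}+\dots+\sigma_{D_m}$ is Riesz-spectral.
\end{thm}

Some restriction on the subspaces is needed, because a segment and a square in the same plane do not even carry a Fourier frame; see \cite{ILLW22}.

\subsection{Additive measure and Plus space}
Crossings were first examined in detail for the following class of measures.

\begin{de}
The \emph{additive measure} with components $\mu$ on $\R^d$ and $\nu$ on $\R^{d'}$ is
\[
\rho=\tfrac12(\mu\times\delta_0+\delta_0\times\nu)\quad\text{on }\R^d\times\R^{d'}.
\]
For $\mu=\nu=\mathcal L_{[-1/2,1/2]}$, the space $L^2(\rho)$ is called the \emph{Plus space}.
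\end{de}

Lai, Liu and Prince \cite{LLP21} constructed Riesz bases for non-overlapping additive spaces. For overlapping ones they obtained a necessary condition, and the existence problem for crossing components remained open. The later papers \cite{ALZ23,KW25,Lu25,KL25} concern orthogonal bases and tight frames. Thus one is left with:
\\
\textbf{(Q2): Can an additive measure with crossing components be Riesz-spectral? In particular, does the Plus space have an exponential Riesz basis?}

Theorem \ref{thm1.1} answers this for intervals in every position. In fact, one of the two components may be singular, and the dimensions are arbitrary.

\begin{thm}\label{thm1.4}
Let $\Omega\subset\R^d$ be a bounded set of positive measure with a Riesz spectrum, and let $\nu\ne0$ be a Riesz-spectral measure on $\R^{d'}$ without atoms. Then the additive measure with components $\mathcal L_\Omega$ and $\nu$ is Riesz-spectral.
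\end{thm}

Our argument does not cover two singular components. For the Plus space itself, two arithmetic progressions are enough.

\begin{prop}\label{thm1.5}
The set
\[
\Big\{\Big(\frac{3n}2,\frac n2\Big):n\in\Z\Big\}\cup\Big\{\Big(\frac{3n}2+\frac34,\,n\Big):n\in\Z\Big\}
\]
gives a Riesz basis of the Plus space.
\end{prop}

The method also shows that attaching a segment can create a Riesz basis. Since triangles have none \cite{OC26}, the next result rules out a converse to Theorem \ref{thm1.4}.

\begin{cor}\label{thm1.6}
Let $I\subset\R$ be a bounded interval and let $\Delta\subset\R^2$ be a triangle with a vertex at the origin. The additive measure with components $\mathcal L_I$ and $\mathcal L_\Delta$ is Riesz-spectral.
\end{cor}

Our construction bears some resemblance to Lu's proof in \cite{Lu25}. There, the projection of a spectrum to one arm of the Plus is shown to be a redundant frame. Its frame bound forces small gaps, and orthogonality forbids them. A Riesz basis can tolerate such gaps. We take a Riesz basis of one component and move long blocks of its frequencies, so that each block projects to a single frequency of another component. For each block we add exactly one new frequency. Eliminating the first component then leaves an operator with a large diagonal, which is invertible.

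Stacking frequencies over one projection to gain a large constant goes back to the frame constructions of \cite{Lev18,ILLW22}. The new point is to obtain this gain without redundancy. It comes from the fact that the expansions of exponentials in a Riesz basis of a bounded set have unbounded $\ell^1$ norms.

Section 2 proves this fact and a gluing lemma. Theorems \ref{thm1.1} and \ref{thm1.2} are proved in Section 3. Section 4 treats additive measures and contains the proofs of Theorem \ref{thm1.4}, Corollary \ref{thm1.6} and Proposition \ref{thm1.5}.

\section{The estimation of the expansion coefficients}
For a family $(x_i)$ in a Hilbert space, let $\beta(x_i)$ be the norm of the map $\alpha\mapsto\sum\alpha_ix_i$ on $\ell^2$. The family is \textit{Bessel} if $\beta(x_i)<\infty$. A Riesz basis has \textit{lower constant} $a$ if $\|\sum\alpha_ix_i\|\ge a\|\alpha\|$ for all $\alpha$. We use the following standard facts; see \cite{You01}.

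\begin{enumerate}[(F1)]
\item If $(f_k)$ is a Riesz basis with lower constant $a$ and $\beta(f_k'-f_k)\le a'<a$, then $(f'_k)$ is a Riesz basis with lower constant $a-a'$.
\item If $\Omega$ is bounded and every unit ball contains at most $N$ terms of $(\lambda_i)$, then $\beta(e_{\lambda_i})\le C_\Omega\sqrt N$ in $L^2(\Omega)$.
\item (Kadec) If $|\ell t_n-n|\le\frac15$ for all $n\in\Z$, then $\{t_n\}$ is a Riesz spectrum of $[0,\ell]$.
\end{enumerate}

In the next three lemmas, $\Omega\subset\R^d$ is a bounded set of positive measure and $\Gamma$ is a Riesz spectrum of $\Omega$. In particular, $\Gamma$ is uniformly separated. If $(g_\gamma)$ is the dual basis, then
\[
e_\lambda=\sum_{\gamma\in\Gamma}c_\gamma(\lambda)e_\gamma\ \text{ in }L^2(\Omega),\qquad c_\gamma(\lambda)=\int_\Omega e_\lambda\overline{g_\gamma}\,dx.
\]
By the Riesz bounds and Plancherel's theorem, there is $C_0$ such that
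\begin{equation}\label{(2.1)}
\sup_\lambda\sum_{\gamma}|c_\gamma(\lambda)|^2\le C_0^2,\qquad \sup_\gamma\int_{\R^d}|c_\gamma(\lambda)|^2d\lambda\le C_0^2.
\end{equation}
Put $W_M(\lambda)=\{\gamma\in\Gamma:|\gamma-\lambda|\le M\}$. For fixed $M$, the size of this set is bounded independently of $\lambda$.

The first lemma is a local form of the unboundedness of Lebesgue constants. The averaging in its proof is of the kind used for Landau's density theorem \cite{Lan67}; compare \cite{NO12}.

\begin{lem}\label{thm2.1}
For every $G>0$ there is $M$ such that every ball of radius $M$ contains a point $\lambda$ with
\[
\sum_{\gamma\in W_M(\lambda)}|c_\gamma(\lambda)|\ge G.
\]
\end{lem}

\begin{proof}
Write $\widehat f(\xi)=\int fe_{-\xi}\,dx$. The function $\one_\Omega$ does not agree almost everywhere with a continuous function, so $\widehat{\one_\Omega}\notin L^1$. Hence there are $M_0$ and a measurable function $\varphi$, supported in $\{|\xi|\le M_0\}$, with $|\varphi|\le1$ and $\int\varphi\,\widehat{\one_\Omega}\ge G+1$. Let $h=\widehat\varphi$, so that $\int_\Omega h\ge G+1$. Define
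\[
\varphi_1(\xi)=\int_\Omega he_\xi\,dx,\qquad \varphi_2=\varphi-\varphi_1.
\]
Then $\varphi_2\in L^2$ is the inverse Fourier transform of $h\one_{\Omega^c}$. For every $\lambda$,
\begin{equation}\label{(2.2)}
\sum_\gamma c_\gamma(\lambda)\varphi_1(\gamma-\lambda)=\int_\Omega he_{-\lambda}\sum_\gamma c_\gamma(\lambda)e_\gamma\,dx=\int_\Omega h.
\end{equation}
Set $u_\gamma(\lambda)=c_\gamma(\lambda)\varphi_2(\gamma-\lambda)$. Since $g_\gamma$ and $h\one_{\Omega^c}$ live on disjoint sets, Parseval's formula gives $\int u_\gamma\,d\lambda=0$.

We show that $\sum_\gamma u_\gamma$ has small mean on every large ball. Given $\epsilon>0$, choose $K\ge1$ with $\int_{|\xi|>K}|\varphi_2|^2\le\epsilon^2$. Split $u_\gamma=u'_\gamma+u''_\gamma$, where $u_\gamma'$ is the part supported in $|\lambda-\gamma|\le K$. Let $U$ be any ball of radius $R\ge K$. Below, $C$ does not depend on $\epsilon$, $K$ or $U$. By \eqref{(2.1)} and the Cauchy--Schwarz inequality,
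\[
\int_U\sum_\gamma|u''_\gamma|\le C_0|U|^{1/2}\Big(\int_{|\xi|>K}|\varphi_2(\xi)|^2\,\#(\Gamma\cap(U+\xi))\,d\xi\Big)^{1/2}\le C\epsilon R^d.
\]
Moreover, $|\int u'_\gamma|=|\int u''_\gamma|\le C_0\epsilon$ and $\int|u'_\gamma|\le C$. At most $CKR^{d-1}$ points of $\Gamma$ lie within distance $K$ of $\partial U$. For any other $\gamma$, the support of $u'_\gamma$ is either inside $U$ or disjoint from it. Therefore
\[
\Big|\int_U\sum_\gamma u_\gamma\,d\lambda\Big|\le C\epsilon R^d+CKR^{d-1}.
\]
Choose first $\epsilon$ and then $R$ so that the right side is at most $|U|/2$. Together with \eqref{(2.2)}, this shows that the mean over $U$ of $\sum_\gamma c_\gamma(\lambda)\varphi(\gamma-\lambda)$ has modulus at least $G+\frac12$. The lemma follows with $M=\max\{M_0,R\}$.
\end{proof}

For an interval, the point $\lambda$ can be taken from a prescribed progression.

\begin{lem}\label{thm2.2}
Let $\Omega=[0,\ell]$ and $P>\ell$. Then Lemma \ref{thm2.1} holds with the additional requirement $\lambda\in P^{-1}(\Z+\frac12)$.
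\end{lem}

\begin{proof}
Let $\chi$ be a smooth function equal to $1$ on $[0,\ell]$ and supported in an interval of length $P$. Expand $\chi e_\lambda$ on that interval in the orthogonal basis $\{e_z:z\in P^{-1}(\Z+\frac12)\}$. With $\kappa=P^{-1}\widehat\chi$, we obtain
\[
c_\gamma(\lambda)=\sum_z\kappa(z-\lambda)c_\gamma(z).
\]
Put $A=\sup_\lambda\sum_z|\kappa(z-\lambda)|<\infty$. Apply Lemma \ref{thm2.1} with $AG+1$ in place of $G$, obtaining $M$ and $\lambda$, and let $W=W_M(\lambda)$. We have $\sum_{\gamma\in W}|c_\gamma(z)|\le C_0\#W$ for all $z$. As $\kappa$ decays rapidly, there is $M'$, independent of $\lambda$, such that
\[
AG+1\le\sum_{\gamma\in W}|c_\gamma(\lambda)|\le A\max_{|z-\lambda|\le M'}\sum_{\gamma\in W}|c_\gamma(z)|+1.
\]
A maximizing $z$ has the required property, with $M+M'$ in place of $M$.
\end{proof}

Distant windows have little effect on each other.

\begin{lem}\label{thm2.3}
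Fix $M,\epsilon>0$. Let $\lambda_1,\lambda_2,\dots$ be chosen successively, with each $|\lambda_k|$ sufficiently large in terms of the preceding points. Then $|\lambda_k-\lambda_{k'}|>2M+1$ for $k\ne k'$, and
\[
\sum_k\sum_{k'\ne k}\ \sum_{\gamma\in W_M(\lambda_{k'})}|c_\gamma(\lambda_k)|\le\epsilon.
\]
\end{lem}

\begin{proof}
Fix $\lambda'$ and let $|\lambda|\to\infty$. Then
\[
\sum_{\gamma\in W_M(\lambda)}|c_\gamma(\lambda')|+\sum_{\gamma\in W_M(\lambda')}|c_\gamma(\lambda)|\longrightarrow0.
\]
Indeed, the first sum has boundedly many terms from the tail of an $\ell^2$ sequence, and the second tends to zero by the Riemann--Lebesgue lemma. It suffices to make this quantity at most $\epsilon2^{-k-k'}$ for $(\lambda,\lambda')=(\lambda_k,\lambda_{k'})$ and all $k'<k$.
\end{proof}

The last lemma turns large coefficient sums into a basis. It is a Schur complement argument.

\begin{lem}\label{thm2.4}
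Let $(x_n)_{n\in I}$ be a Riesz basis of $H_0$ with lower constant $a_0$, and let $x'_k=\sum_nc_{nk}x_n\in H_0$ for $k\ge1$. Let $B_k\subset I$ be disjoint finite sets. Let $y_n,r_n,r'_k$ be vectors in a Hilbert space $H_1$, with $y_n=0$ for $n\notin\bigcup_kB_k$. Assume that
\begin{enumerate}[\rm(i)]
\item $(y_n)$ is Bessel, and $\beta(x'_k),\beta(r_n),\beta(r'_k)\le C_1$;
\item $\sum_k\sum_{n\notin B_k}|c_{nk}|\,\|y_n\|\le1$;
\item the vectors $Y_k=\sum_{n\in B_k}c_{nk}y_n$ form a Riesz basis of $H_1$ with lower constant greater than $1+C_1+C_1^2/a_0$.
\end{enumerate}
Then $\{x_n\oplus(y_n+r_n)\}_{n\in I}\cup\{x'_k\oplus r'_k\}_{k\ge1}$ is a Riesz basis of $H_0\oplus H_1$.
\end{lem}

\begin{proof}
The matrix $\mathcal C=(c_{nk})$ has norm at most $C_1/a_0$ on $\ell^2$. Put
\[
Z_k=r'_k-\sum_nc_{nk}(y_n+r_n).
\]
Then
\[
Z_k+Y_k=r'_k-\sum_nc_{nk}r_n-\sum_{n\notin B_k}c_{nk}y_n,
\]
so $\beta(Z_k+Y_k)\le C_1+C_1^2/a_0+1$. By (iii) and (F1), $(Z_k)$ is a Riesz basis of $H_1$.

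Give the two parts of the system coefficients $\alpha$ and $\alpha'$, and make the bounded invertible substitution $(\alpha,\alpha')\mapsto(\widetilde\alpha,\alpha')$, where $\widetilde\alpha=\alpha+\mathcal C\alpha'$. The resulting vector is
\[
\Big(\sum_n\widetilde\alpha_nx_n\Big)\oplus\Big(\sum_n\widetilde\alpha_n(y_n+r_n)+\sum_k\alpha'_kZ_k\Big).
\]
This is a bounded triangular operator with invertible diagonal blocks, so it is an isomorphism onto $H_0\oplus H_1$.
\end{proof}

\section{Proof of Theorems \ref{thm1.1} and \ref{thm1.2}}
We begin with parallel segments. All segments are taken to be closed.

\begin{lem}\label{thm3.1}
Let $D$ be a finite union of nondegenerate segments parallel to a unit vector $u$. For all $v$ in a nonempty relatively open subset of $\{v:v\cdot u=1\}$, the map $p\mapsto v\cdot p$ is injective on $D$. In particular, $\sigma_D$ is Riesz-spectral.
\end{lem}

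\begin{proof}
The set $D$ lies on distinct lines $p_i+\R u$ with $p_i\perp u$. Choose $v_0\perp u$ so that the numbers $v_0\cdot p_i$ are distinct. For $v=u+Tv_0$ with $T$ large, the parts of $D$ on different lines have disjoint compact images. This persists under small changes of $v$. The map $p\mapsto v\cdot p$ then identifies $L^2(\sigma_D)$ with $L^2(S)$, where $S=v\cdot D$ is a finite union of intervals. If $\Gamma$ is a Riesz spectrum of $S$, given by Theorem A, then $\Gamma v$ is one of $\sigma_D$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm1.2}}]
By Lemma \ref{thm3.1}, we may assume $m\ge1$. Since no $V_i$ contains another, the measures $\sigma_{D_j}$ are mutually singular. Thus the space in question is $H_0\oplus H_1$, where
\[
H_0=L^2(\sigma_{D_0}),\qquad H_1=\bigoplus_{j=1}^mL^2(\sigma_{D_j}).
\]
All choices in Steps 1--3 are made before the large parameter $G$ of Step 4.

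\smallskip
\textit{Step 1. Directions and almost periods.}
Let $u$ be a unit vector in $V_0$, and let $\pi_j$ be the orthogonal projection onto $V_j$. Choose $v$ as in Lemma \ref{thm3.1} for $D_0$, with $\pi_jv\ne0$ for all $j$. For each $j\ge1$, choose $w_j$ with
\begin{equation}\label{(3.1)}
w_j\perp V_j,\qquad w_j\cdot u=1,\qquad \pi_iw_j\ne0\quad(i\ne j).
\end{equation}
This is possible. The first two conditions define a nonempty affine space, because $u\notin V_j$, and that space spans $V_j^\perp$. Since $V_i\not\subset V_j$, each remaining condition removes only a proper affine subspace. Translate the configuration so that the minimum of $v\cdot p$ on $D_0$ is attained at the origin.

Take a Riesz spectrum for each of $\sigma_{D_1},\dots,\sigma_{D_m}$, and list all their elements as $\gamma_1,\gamma_2,\dots$, where $\gamma_k$ belongs to the spectrum of $\sigma_{D_{j(k)}}$. Let $f_k\in H_1$ be $e_{\gamma_k}$ in the summand $j(k)$ and zero in the others. Then $(f_k)$ is a Riesz basis of $H_1$. Let $a_1$ be a lower constant and $b_1=\beta(f_k)$.

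Call the finitely many translates of $V_j$ that carry $D_j$ its \textit{sheets}, and let $N$ be the total number of sheets for $j\ge1$. If $\phi_k$ is constant on each sheet of $D_{j(k)}$ and $|\phi_k|\le t$, then estimating one sheet at a time gives
\begin{equation}\label{(3.2)}
\beta(\phi_kf_k)\le t\,b_1\sqrt N.
\end{equation}
Fix $\epsilon=a_1/(4b_1\sqrt N)$, and put
\[
\mathcal T=\{\tau\in\R:|e(\tau\,w_j\cdot p)-1|\le\epsilon\ \text{ for all }p\in D_j,\ j\ge1\}.
\]
The function $w_j\cdot p$ is constant on each sheet of $D_j$, so only finitely many conditions occur here. The common almost periods of finitely many characters of $\R$ are relatively dense. Using this with $\epsilon/2$, together with uniform continuity, we find $L,L'>0$ such that
\begin{equation}\label{(3.3)}
\text{every interval of length $L$ contains an interval of length $L'$ in }\mathcal T.
\end{equation}

\smallskip
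\textit{Step 2. Reduction of $D_0$ to one short interval.}
Let $S=v\cdot D_0$ and $b=\max S$, and let $q_0\in D_0$ satisfy $v\cdot q_0=b$. Choose $0<\ell<b/2$ so small that $\ell L\le\frac15$ and
\[
su\in D_0,\quad q_0-su\in D_0\qquad(0\le s\le\ell).
\]
Put $q=q_0-\ell u$ and $P=v\cdot q=b-\ell>\ell$. Since $w_j\cdot q=w_j\cdot q_0-\ell$, we may also require $w_j\cdot q\ne0$ for all $j\ge1$. Define
\[
Q:H_0\to L^2([0,\ell]),\qquad Qf(s)=f(q+su)-f(su).
\]
This is a two-layer form of the layering device in \cite{KN15}. For every $\xi\in\R^d$,
\begin{equation}\label{(3.4)}
Qe_\xi(s)=\Phi(\xi)\,e((\xi\cdot u)s),\qquad\text{where }\Phi(\xi)=e(\xi\cdot q)-1.
\end{equation}
Under the identification $H_0=L^2(S)$, we have $Qf(s)=f(P+s)-f(s)$. Hence restriction is an isomorphism from $\ker Q$ onto $L^2(S\cap[0,P])$. By Theorem A, the set $S\cap[0,P]$ has a Riesz spectrum $\Gamma'\subset P^{-1}\Z$. As $\Phi$ vanishes on $\Gamma'v$, it follows that
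\begin{equation}\label{(3.5)}
E(\Gamma'v)\text{ is a Riesz basis of }\ker Q.
\end{equation}

\smallskip
\textit{Step 3. Two positions for each remaining frequency.}
Give each $n\in\Z$ a label $k(n)\ge1$, in such a way that every label occurs on arbitrarily long intervals of positive integers. Fix $n$, and write $k=k(n)$ and $j=j(k)$. By \eqref{(3.3)}, there is an interval of length $L'$ in $\mathcal T$ on which $|\gamma_k\cdot u+\tau-n/\ell|\le L$. As $\tau$ runs through this interval, $(\gamma_k+\tau w_j)\cdot q$ sweeps an interval of length $L'|w_j\cdot q|>0$. We can therefore choose $\tau_n\in\mathcal T$ such that
\[
\xi_n^*:=\gamma_k+\tau_nw_j,\qquad t_n:=\xi_n^*\cdot u,\qquad\Phi_n:=\Phi(\xi_n^*)
\]
satisfy
\begin{equation}\label{(3.6)}
|\ell t_n-n|\le\tfrac15,\qquad c_0\le|\Phi_n|\le2,
\end{equation}
with $c_0>0$ independent of $n$. By (F3), $\{t_n\}$ is a Riesz spectrum of $[0,\ell]$. We write $c_n(z)$ for its coefficient functions, as in Section 2, and regard $W_M(z)$ as a set of indices $n$.

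There is also a frequency $\xi_n^\circ=t_nv+\eta_n$ with
\[
\eta_n\perp u,\qquad\sup_n|\eta_n|<\infty,\qquad\Phi(\xi_n^\circ)=\Phi_n.
\]
If $q$ is parallel to $u$, take $\eta_n=0$. Otherwise, let $q'$ be the component of $q$ orthogonal to $u$, and take $\eta_n=\vartheta_nq'/|q'|^2$ for a suitable $\vartheta_n\in[0,1)$.

We claim that, for every choice of $\xi_n\in\{\xi_n^*,\xi_n^\circ\}$, the system
\begin{equation}\label{(3.7)}
E(\Gamma'v)\cup\{e_{\xi_n}:n\in\Z\}
\end{equation}
is a Riesz basis of $H_0$, with a lower constant $a_0$ independent of the choice. Indeed, $\xi_n\cdot u=t_n$, so (F2) bounds $\beta(e_{\xi_n})$ in $H_0$ uniformly. By \eqref{(3.4)} and \eqref{(3.6)}, the vectors $Qe_{\xi_n}=\Phi_ne_{t_n}$ form a fixed Riesz basis of $L^2([0,\ell])$. Thus each $f\in H_0$ determines a unique $\alpha\in\ell^2(\Z)$ with $f-\sum\alpha_ne_{\xi_n}\in\ker Q$, and $\|\alpha\|\le C\|f\|$. The claim now follows from \eqref{(3.5)}.

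If $z\in P^{-1}(\Z+\frac12)$, then $Qe_{zv}=-2e_z$. Consequently, in the basis \eqref{(3.7)},
\begin{equation}\label{(3.8)}
\text{the coefficient of $e_{zv}$ at $e_{\xi_n}$ is }-2c_n(z)/\Phi_n,
\end{equation}
and this too is independent of the choice.

\smallskip
\textit{Step 4. Choice of the blocks.}
Let $G$ be large, and let $M$ be given by Lemma \ref{thm2.2} for $4G$. By the labelling, for each $k$ there are arbitrarily large $z\in P^{-1}(\Z+\frac12)$ such that all indices in $W_M(z)$ have label $k$ and $\sum_{n\in W_M(z)}|c_n(z)|\ge4G$. We choose such points $z_1,z_2,\dots$ successively, so large that two further conditions hold.

First, the conclusion of Lemma \ref{thm2.3} holds with tolerance $c_0/(2\mathfrak m)$, where $\mathfrak m^2$ is the total mass of $\sigma_{D_1}+\dots+\sigma_{D_m}$.

Second, if $i\ge1$ and $i\ne j(k)$, then
\begin{equation}\label{(3.9)}
|\pi_i\xi_n^*-\pi_i\xi_{n'}^*|\ge1\qquad\text{for }n\in W_M(z_k),\ n'\in W_M(z_{k'}),\ k'<k.
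\end{equation}
This can be arranged by \eqref{(3.1)}, since for indices with label $k$ we have
\begin{equation}\label{(3.10)}
\pi_i\xi_n^*=\pi_i\big(\gamma_k-(\gamma_k\cdot u)w_{j(k)}\big)+t_n\,\pi_iw_{j(k)}.
\end{equation}

Put $c_{nk}=-2c_n(z_k)/\Phi_n$ for $n\in\Z$. Then $|c_n(z_k)|\le|c_{nk}|\le2|c_n(z_k)|/c_0$. By the pigeonhole principle, there is $B_k\subset W_M(z_k)$ such that the numbers $c_{nk}$, $n\in B_k$, lie in one quadrant of the complex plane and their moduli have sum at least $G$. Hence
\begin{equation}\label{(3.11)}
s_k:=\sum_{n\in B_k}c_{nk}\quad\text{satisfies}\quad|s_k|\ge\frac1{\sqrt2}\sum_{n\in B_k}|c_{nk}|\ge\frac G{\sqrt2}.
\end{equation}
The sets $B_k$ are disjoint, and both $\#B_k$ and $|s_k|$ are bounded in $k$. Finally, set $\xi_n=\xi_n^*$ for $n\in\bigcup_kB_k$ and $\xi_n=\xi_n^\circ$ otherwise, and define
\[
\Lambda=\Gamma'v\ \cup\ \{\xi_n:n\in\Z\}\ \cup\ \{z_kv:k\ge1\}.
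\]

\smallskip
\textit{Step 5. Verification.}
We apply Lemma \ref{thm2.4} with \eqref{(3.7)} as the basis of $H_0$. Let $x'_k$ and $r'_k$ be the components of $e_{z_kv}$ in $H_0$ and $H_1$. By \eqref{(3.8)}, our notation $c_{nk}$ agrees with that of the lemma. For $n\in B_k$, let $y_n$ be the component of $e_{\xi_n}$ in $L^2(\sigma_{D_{j(k)}})$, and let $r_n$ be the rest of its $H_1$ component. For every other element of \eqref{(3.7)}, take $y=0$ and let $r$ be the whole $H_1$ component. The system in Lemma \ref{thm2.4} is then exactly $E(\Lambda)$.

On a sheet of $D_i$, the function $e_\xi$ is a unimodular constant times the exponential with frequency $\pi_i\xi$. For $i\ge1$, the frequencies contributed by the vectors $r$ and $r'$ fall into four families:
\[
\Gamma'\pi_iv,\qquad(t_n\pi_iv+\pi_i\eta_n)_{n\notin\bigcup B_k},\qquad(z_k\pi_iv)_k,\qquad(\pi_i\xi_n^*)_{n\in B_k,\ j(k)\ne i}.
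\]
Each family has a bounded number of terms in any unit ball, with a bound independent of $G$. For the first three, this follows from $\pi_iv\ne0$, the boundedness of $\eta_n$, and the separation of $\Gamma'$, $(t_n)$ and $(z_k)$. For the last one, use \eqref{(3.10)} within a block and \eqref{(3.9)} between blocks. By (F2), there is $C_1$, independent of $G$, that bounds $\beta(r_n)$ and $\beta(r'_k)$. Since the $z_k$ are $1$-separated, we may assume that it also bounds $\beta(x'_k)$.

For $n\in B_k$ we have
\[
y_n=\phi_nf_k,\qquad\phi_n(p)=e(\tau_n\,w_{j(k)}\cdot p).
\]
The function $\phi_n$ is constant on each sheet of $D_{j(k)}$, and $|\phi_n-1|\le\epsilon$ there. Since $\#B_k$ is bounded, \eqref{(3.2)} shows that $(y_n)$ is Bessel. This proves (i). Condition (ii) follows from the first requirement in Step 4, because $\|y_n\|\le\mathfrak m$.

It remains to check (iii). By \eqref{(3.11)},
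\[
Y_k=s_k(1+\psi_k)f_k,\qquad\psi_k=s_k^{-1}\sum_{n\in B_k}c_{nk}(\phi_n-1),\qquad|\psi_k|\le\sqrt2\,\epsilon.
\]
From \eqref{(3.2)} we get $\beta(\psi_kf_k)\le a_1/2$. By (F1) and the bounds on $s_k$, the family $(Y_k)$ is a Riesz basis of $H_1$ with lower constant $a_1G/(2\sqrt2)$. As $a_0$, $a_1$ and $C_1$ do not depend on $G$, condition (iii) holds for large $G$. Hence $\Lambda$ is a Riesz spectrum.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm1.1}}]
Group the segments by direction into sets $D_0,\dots,D_m$. Each $\sigma_{D_j}$ is Riesz-spectral by Lemma \ref{thm3.1}, and distinct lines through the origin do not contain one another. Theorem \ref{thm1.2} applies.
\end{proof}

\section{Riesz bases of the additive measure}
Let $\rho$ have components $\mathcal L_\Omega$ and $\nu$. Since $\mathcal L_\Omega$ has no atom at the origin, $L^2(\rho)$ is, up to a constant factor in the norm, $L^2(\Omega)\oplus L^2(\nu)$. Under this identification, $e_{(\lambda,\theta)}=e_\lambda\oplus e_\theta$. The two coordinates of a frequency can now be chosen independently. This lets us weaken the assumption on $\nu$: it suffices to have a Riesz basis of averages of exponentials.

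\begin{prop}\label{thm4.1}
Let $\Omega\subset\R^d$ be a bounded set of positive measure with a Riesz spectrum, and let $\nu$ be a finite measure on $\R^{d'}$. Let $\Theta_1,\Theta_2,\dots\subset\R^{d'}$ be disjoint sets with $1\le\#\Theta_k\le J<\infty$, and put $\Theta=\bigcup_k\Theta_k$. Suppose that $E(\Theta)$ is Bessel in $L^2(\nu)$ and that the functions
\[
f_k=\frac1{\#\Theta_k}\sum_{\theta\in\Theta_k}e_\theta,\qquad k\ge1,
\]
form a Riesz basis of $L^2(\nu)$. Then the additive measure with components $\mathcal L_\Omega$ and $\nu$ is Riesz-spectral.
\end{prop}

\begin{proof}
Let $\Gamma$ be a Riesz spectrum of $\Omega$, with $c_\gamma(\lambda)$ and $C_0$ as in Section 2. Let $a_1$ be a lower constant of $(f_k)$, let $b_1=\beta(e_\theta)$, and put $\epsilon=a_1/(4b_1\sqrt J)$. Divide the complex plane into $N$ sectors of half-angle at most $\epsilon$.

Let $G$ be large, and apply Lemma \ref{thm2.1} with $N(G+JC_0)$ in place of $G$. This gives $M$ and arbitrarily distant points $\lambda$. Among them choose $\lambda_1,\lambda_2,\dots$ as in Lemma \ref{thm2.3}, with tolerance $\nu(\R^{d'})^{-1/2}$. Write $c_{\gamma k}=c_\gamma(\lambda_k)$.

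For each $k$, some sector contains coefficients $c_{\gamma k}$, $\gamma\in W_M(\lambda_k)$, whose moduli have sum at least $G+JC_0$. Let $\omega_k$ be the unit vector bisecting this sector. Every coefficient has modulus at most $C_0$. So we can successively select, from the indices belonging to this sector, disjoint sets $B_{k,\theta}$, $\theta\in\Theta_k$, with
\[
\frac G{\#\Theta_k}\le\sum_{\gamma\in B_{k,\theta}}|c_{\gamma k}|\le\frac G{\#\Theta_k}+C_0.
\]
In the sector we have $\big|c-\omega_k|c|\big|\le\epsilon|c|$. It follows that
\begin{equation}\label{(4.1)}
\Big|\sum_{\gamma\in B_{k,\theta}}c_{\gamma k}-\frac{\omega_kG}{\#\Theta_k}\Big|\le C_0+\epsilon(G+C_0).
\end{equation}
Put $B_k=\bigcup_{\theta\in\Theta_k}B_{k,\theta}$. Fix injections $\iota:\Gamma\to\Theta$ and $k\mapsto\theta'_k\in\Theta$. Let $\Lambda$ consist of the points
\[
(\gamma,\theta)\ \ (\gamma\in B_{k,\theta}),\qquad(\gamma,\iota(\gamma))\ \ \Big(\gamma\notin\bigcup_kB_k\Big),\qquad(\lambda_k,\theta'_k)\ \ (k\ge1).
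\]

We apply Lemma \ref{thm2.4} with $x_\gamma=e_\gamma$, $x'_k=e_{\lambda_k}$ and $r'_k=e_{\theta'_k}$. For $\gamma\in B_{k,\theta}$, take $y_\gamma=e_\theta$ and $r_\gamma=0$. For all other $\gamma$, take $y_\gamma=0$ and $r_\gamma=e_{\iota(\gamma)}$. Each $\theta$ occurs boundedly often among the $y_\gamma$, so this family is Bessel. Also $\beta(r_\gamma),\beta(r'_k)\le b_1$, and (F2) bounds $\beta(x'_k)$ independently of $G$. Thus (i) holds with $C_1$ independent of $G$, and (ii) holds by the choice of the $\lambda_k$.

Since the sets $\Theta_k$ are disjoint, \eqref{(4.1)} gives
\[
\beta(Y_k-\omega_kGf_k)\le b_1\sqrt J\,\big(C_0+\epsilon(G+C_0)\big)\le\frac{a_1G}2
\]
for large $G$. By (F1), $(Y_k)$ is a Riesz basis with lower constant $a_1G/2$. Hence (iii) holds for large $G$, and $\Lambda$ is a Riesz spectrum.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm1.4}}]
As $\nu$ is nonzero and has no atoms, any Riesz spectrum $\Theta$ of $\nu$ is infinite. Apply Proposition \ref{thm4.1} with the partition of $\Theta$ into single points.
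\end{proof}

\begin{proof}[\textbf{Proof of Corollary \ref{thm1.6}}]
After a linear change of variables, $\Delta=\{0\le y\le x\le1\}$. This is a fundamental domain for the eight symmetries of the square $[-1,1]^2$. Let $\Theta=(\frac12\Z)^2$, and let $\Theta_1,\Theta_2,\dots$ be its orbits under these symmetries. The system $E(\Theta)$ is an orthogonal basis on the square, so it is Bessel on $\Delta$. The orbit averages $f_k$ form an orthogonal basis of the invariant functions on the square. Their restrictions therefore form an orthogonal basis of $L^2(\Delta)$, with $\|f_k\|^2=1/(2\#\Theta_k)\in[\frac1{16},\frac12]$. Proposition \ref{thm4.1} applies with $J=8$.
\end{proof}

We finish with the explicit basis of the Plus space. Here a direct computation replaces Lemma \ref{thm2.4}.

\begin{proof}[\textbf{Proof of Proposition \ref{thm1.5}}]
The $\ell^2$ combinations of the given exponentials are
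\[
F(x,y)=G_1\Big(\frac{3x+y}2\Big)+e\Big(\frac{3x}4\Big)G_2\Big(\frac{3x}2+y\Big),\qquad G_1,G_2\in L^2(\R/\Z).
\]
Put $g(t)=F(2t/3,0)$ and $h(y)=F(0,y)$. Then
\begin{align}
g(t)&=G_1(t)+e(t/2)G_2(t),&&|t|\le\tfrac34,\label{(4.2)}\\
h(y)&=G_1(y/2)+G_2(y),&&|y|\le\tfrac12.\label{(4.3)}
\end{align}
The map $(G_1,G_2)\mapsto(g,h)$ is bounded, so it suffices to prove that it is bijective.

Let $g$ and $h$ be given. For $t\in[\frac14,\frac34]$, equation \eqref{(4.2)} at $t$ and at $t-1$ is equivalent to
\[
G_1(t)=\frac{g(t)+g(t-1)}2,\qquad e(t/2)G_2(t)=\frac{g(t)-g(t-1)}2.
\]
This determines $G_1$ and $G_2$ outside $K=[-\frac14,\frac14]$ modulo $1$. On $K$, equation \eqref{(4.2)} says that $G_1(t)=g(t)-e(t/2)G_2(t)$.

On $[-\frac12,\frac12]$, write $G_2=U+V$, where $U$ is supported in $K$ and $V$ is the part already determined. With $y=2t$, equation \eqref{(4.3)} becomes
\[
U(t)-e(-t/2)U(2t)=e(-t/2)\big(g(t)-h(2t)+V(2t)\big),\qquad t\in K.
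\]
The operator $U\mapsto e(-t/2)U(2t)$ has norm $1/\sqrt2$ on $L^2(K)$. Hence this equation has exactly one solution $U\in L^2(K)$, and the map is bijective.
\end{proof}

\end{document}
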